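\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assu}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cn}{\mathcal{C}_{n,\alpha}}
\newcommand{\X}{\boldsymbol{X}}

\title{A short proof of the optimal rate of change point detection\\ in Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keshavarz, Scott and Nguyen considered a Gaussian process observed at $n$ equally spaced points of $[0,1]$, with spectral density $O(|\omega|^{-2\nu-1})$. They showed that the generalized likelihood ratio test (GLRT) detects a shift in the mean of order $n^{-\nu}\sqrt{\log n}$. We give a half-page proof of this theorem, with the explicit universal constant $13$ and for every $n\geq\nu+3/2$. It uses one finite difference across the jump, the Cauchy--Schwarz inequality and the normal tail bound. Short arguments of the same kind give their results for the Gaussian covariance function and the increasing domain setting, and their minimax lower bounds. We also extend the fixed domain lower bound to every $\nu>0$ and show that the logarithmic factor is necessary.
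\end{abstract}

\section{Introduction}

A jump in the mean of a random process is easier to see when the process is smooth. In \cite{KSN}, Keshavarz, Scott and Nguyen made this precise for a stationary Gaussian process $G$ on $[0,1]$, observed through $X_k=G(k/n)$, $k=1,\ldots,n$. This is the \emph{fixed domain} setting. Their main theorem \cite[Theorem 3.1]{KSN} says that if $G$ has smoothness $\nu$, then the GLRT detects any jump larger than a constant multiple of $n^{-\nu}\sqrt{\log n}$.

The power of the GLRT is governed by the quadratic form $\zeta_t^\top\Sigma_n^{-1}\zeta_t$, where $\Sigma_n$ is the covariance matrix of the sample and $\zeta_t$ is a step at time $t$. The difficulty is that $\Sigma_n$ is nearly singular and in general has no explicit inverse. Our observation is that a \emph{single} linear contrast bounds this form from below at the right order. A finite difference of order $p>\nu$ taken across the jump has signal of order $1$ and variance $O(n^{-2\nu})$. The likelihood ratio statistic has the best signal-to-noise ratio among all contrasts, so it does at least as well.

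\paragraph{Previous works.}
The only earlier proof of the theorem that we know is the one in \cite{KSN}. It transforms the whole sample by an invertible banded matrix, built from exponentially damped differences and a separately scaled boundary block. It applies a Kantorovich-type inequality to the transformed covariance matrix, and estimates the $\ell_1$ and $\ell_2$ norms of the transformed step through binomial sums. It then bounds a spectral integral by optimizing over a cutoff, and concludes with deviation inequalities for non-central $\chi^2$ variables. We keep three ideas from that proof: the reduction to $\zeta_t^\top\Sigma_n^{-1}\zeta_t$, differences of order $\lceil\nu+1/2\rceil$, and the spectral formula for their variance. None of the other steps is needed.

Our tools are classical. The optimality of the likelihood ratio contrast is the Gauss--Markov principle, and a form of it is used for another purpose in \cite[Appendix B]{KSN}. Higher order increments are standard in the estimation of smoothness \cite{IL,KW}. Jumps have been detected through large wavelet coefficients \cite{Wang}, through large increments of semimartingales \cite{LM}, and through large second order increments of fractional processes \cite{BS}. In the increasing domain setting, Enikeeva et al.\ \cite{EMPW} found the exact detection boundary for a bump in terms of the spectral density at zero. Our lower bounds use the two-point and mixture methods of \cite{Tsy,IS}.

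\paragraph{Overview of main results.}
\begin{enumerate}
\item We prove the main theorem of \cite{KSN} under the same assumption and for the same test, with an explicit universal constant (Theorem \ref{thm:main}). The proof is in Appendix \ref{app:main} and uses no auxiliary lemma.
\item The same inequality gives the rates of \cite{KSN} for the Gaussian covariance function and the increasing domain setting (Theorems \ref{thm:gauss} and \ref{thm:inc}). No Cholesky factor or Toeplitz inverse is computed.
\item We give short proofs of the minimax lower bounds (Theorems \ref{thm:low} and \ref{thm:lowinc}). In the fixed domain, \cite{KSN} requires $\nu+1/2$ to be an integer and leaves a gap of order $\sqrt{\log n}$. We remove both the restriction and the gap.
\end{enumerate}
Items 2 and 3 are complements, and the proof of the main theorem does not depend on them.

\paragraph{Structure of the paper.}
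Section \ref{sec:form} sets up the testing problem. Section \ref{sec:rate} states the detection rates and Section \ref{sec:low} the lower bounds. Section \ref{sec:disc} discusses the scope of the method. The proofs are in Appendix \ref{app:proofs}. Appendix \ref{app:aux} contains two lemmas that are used only for Theorem \ref{thm:low}.

\paragraph{Notation.}
We write $\wedge$ and $\vee$ for minimum and maximum, $j$ for the imaginary unit, and $\hat g(\omega)=\int g(r)e^{-j\omega r}dr$. The forward difference of a sequence is $\Delta x(k)=x(k+1)-x(k)$. The operator norm of a matrix $Q$ is $\|Q\|$. To a vector $v\in\R^n$ we attach the function $V(\omega)=\sum_k v_ke^{jk\omega/n}$.

\section{Problem formulation and detection algorithm}\label{sec:form}

\subsection{Gaussian process models}

We observe a Gaussian vector $\X=(X_1,\ldots,X_n)$, $n\geq2$, with known covariance matrix $\Sigma_n$. In the fixed domain setting, $\Sigma_n=[K((r-s)/n)]_{r,s=1}^n$ and $K(r)=\frac1{2\pi}\int\hat K(\omega)e^{j\omega r}d\omega$. The spectral density $\hat K\geq0$ is even and integrable, and $K(0)>0$. Expanding $|V|^2$ gives
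\begin{equation}\label{eq:spec}
v^\top\Sigma_nv=\frac1{2\pi}\int_\R|V(\omega)|^2\hat K(\omega)\,d\omega .
\end{equation}
In particular $\Sigma_n$ is invertible, since $V$ has isolated zeros when $v\neq0$.

In the increasing domain setting, $\Sigma_n=[f_{r-s}]_{r,s=1}^n$, where the $f_k$ are the Fourier coefficients of an even positive function $f(\theta)=\sum_{k\in\mathbb Z}f_ke^{jk\theta}$.

\subsection{Detection procedure based on the generalized likelihood ratio test}

Fix $\alpha\in(0,1/2)$. The candidate change points form the set $\Cn=\{t\in\mathbb Z:\alpha n<t<(1-\alpha)n\}$, assumed non-empty. Let $\zeta_t(k)=-1$ for $k\leq t$ and $\zeta_t(k)=1$ for $k>t$. For a jump size $b\ne0$, the hypotheses are
\[
\mathbb H_0:\ \E\X=0,\qquad\qquad \mathbb H_{1,t}:\ \E\X=\tfrac b2\,\zeta_t\quad(t\in\Cn).
\]
The risk of a test $T\in\{0,1\}$ is
\[
\varphi_n(T)=\PP(T=1\mid\mathbb H_0)+\max_{t\in\Cn}\PP(T=0\mid\mathbb H_{1,t}).
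\]
Put
\[
J_t=\zeta_t^\top\Sigma_n^{-1}\zeta_t,\qquad Z_t=\zeta_t^\top\Sigma_n^{-1}\X\big/\sqrt{J_t}.
\]
The log-likelihood ratio of $\mathbb H_{1,t}$ to $\mathbb H_0$, maximized over $b$, equals $Z_t^2/2$. The GLRT is therefore
\[
T_{GLRT}=\mathbb I\Big(\max_{t\in\Cn}Z_t^2\geq R_{n,\delta}\Big).
\]
For a target risk $\delta\in(0,1)$ we use the threshold
\begin{equation}\label{eq:thr}
R_{n,\delta}=1+2L+2\sqrt L,\qquad L=\log\frac{2m}{\delta},\qquad m=n(1-2\alpha)\vee2 .
\end{equation}
As soon as $n(1-2\alpha)\geq2$, this is the threshold of \cite{KSN}.

\section{Detection rate of GLRT}\label{sec:rate}

\subsection{Detection rate in fixed domain setting}

\begin{assu}\label{as:up}
For some $\nu>0$, the quantity $C_K=\sup_{\omega\in\R}\hat K(\omega)(1+\omega^2)^{\nu+1/2}$ is finite.
\end{assu}

\begin{thm}\label{thm:main}
Let $\delta\in(0,1)$, let Assumption \ref{as:up} hold, and let $n\geq\nu+3/2$. If
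\begin{equation}\label{eq:rate}
|b|\geq13\,n^{-\nu}\sqrt{C_K\Big(1+\frac1\nu\Big)\log\frac m\delta},
\end{equation}
then $\varphi_n(T_{GLRT})\leq\delta$.
\end{thm}

The proof is in Appendix \ref{app:main}. Three comments relate the statement to \cite{KSN}.

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For $n(1-2\alpha)\geq2$, this is \cite[Theorem 3.1]{KSN} with $C=13$ and $n_0=\lceil\nu+3/2\rceil$. The dependence on $C_K$, $\nu$, $\alpha$ and $\delta$ is unchanged. Some truncation such as the one in $m$ is unavoidable: if $n$ is even and $n(1-2\alpha)=\delta$, the untruncated condition would admit arbitrarily small $b$.

\item Our step $\zeta_t$ follows the model equation (1.1) of \cite{KSN}. That paper also writes $\zeta_t(k)=\operatorname{sign}(k-t)$. If this is read with $\zeta_t(t)=0$, take $n\geq2\lceil\nu+1/2\rceil$ and, in Step 1 of the proof, use a window with $t$ as an endpoint. Then $|v^\top\zeta_t|=1$, and the theorem holds with $26$ in place of $13$.

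\item Suppose that an unknown constant is added to the mean under both hypotheses. The GLRT then replaces $\zeta_t$ by its projection orthogonal to the constants in the inner product $x^\top\Sigma_n^{-1}y$. The contrast in our proof annihilates constants, so the proof applies unchanged. In particular the constant is still $13$, whatever the value of $\alpha$.
\end{enumerate}

\paragraph{Gaussian covariance function.}
For an infinitely smooth process, the order of the difference may grow with $n$.

\begin{thm}\label{thm:gauss}
Let $\delta\in(0,1)$ and $K(r)=\sigma^2\exp(-r^2/(2\rho^2))$. If
$|b|\geq7\sigma(n\rho^2)^{-(n-1)/2}\sqrt{\log(m/\delta)}$, then $\varphi_n(T_{GLRT})\leq\delta$.
\end{thm}

Once $2^n\geq\sigma^2\rho^2n$, this gives the rate $(C_0n)^{-n/2}\sqrt{\log(m/\delta)}$ of \cite[Theorem 3.2]{KSN}, with $C_0=\rho^2/2$.

\subsection{Detection rate in increasing domain setting}

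\begin{assu}\label{as:inc}
There are $m_f,c,\lambda>0$ such that $f\geq m_f$ and $|f_k|\leq c(1+|k|)^{-1-\lambda}$ for all $k$.
\end{assu}

\begin{thm}\label{thm:inc}
Let $\delta\in(0,1)$ and let Assumption \ref{as:inc} hold. There is $n_0=n_0(m_f,c,\lambda)$ such that, if $n\geq n_0$ and
$|b|\geq18\sqrt{f(0)\,n^{-1}\log(m/\delta)}$, then $\varphi_n(T_{GLRT})\leq\delta$.
\end{thm}

This is \cite[Theorem 3.3]{KSN} with an explicit constant.

\section{Minimax lower bound on detection rate}\label{sec:low}

Throughout this section $\delta\in(0,1)$, since the constant test already has risk $1$. We write $\Lambda_\delta=\log\frac1{\delta(2-\delta)}$.

\subsection{Lower bound in the fixed domain}

\begin{assu}\label{as:low}
For some $\nu>0$, $\liminf_{\omega\to\infty}\hat K(\omega)\,\omega^{2\nu+1}>0$.
\end{assu}

\begin{thm}\label{thm:low}
Under Assumption \ref{as:low}, there is $\bar C_K>0$, depending only on $K$ and $\nu$, with the following properties.
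\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $|b|\leq\bar C_K\,n^{-\nu}\sqrt{\Lambda_\delta}$, then $\varphi_n(T)\geq\delta$ for every test $T$.
\item If $|b|\leq\bar C_K\,n^{-\nu}\sqrt{\log n}$ and $\alpha$ is fixed, then $\inf_T\varphi_n(T)\to1$ as $n\to\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (a) contains \cite[Theorem 6.1]{KSN}, whose hypothesis implies Assumption \ref{as:low} with $\nu+1/2\in\mathbb N$. It also proves the extension conjectured there, for all spectral densities of exact order $|\omega|^{-2\nu-1}$ at infinity. When Assumptions \ref{as:up} and \ref{as:low} hold with the same $\nu$, part (b) and Theorem \ref{thm:main} show that the minimax rate is exactly $n^{-\nu}\sqrt{\log n}$ and that the GLRT attains it. This covers every Mat\'ern covariance function.
\end{rem}

\subsection{Lower bound in the increasing domain setting}

\begin{thm}\label{thm:lowinc}
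Let Assumption \ref{as:inc} hold and let $n_0$ be as in Theorem \ref{thm:inc}. If $n\geq n_0$ and $|b|\leq\sqrt{8f(0)\Lambda_\delta/n}$, then $\varphi_n(T)\geq\delta$ for every test $T$.
\end{thm}

This is \cite[Theorem 6.2]{KSN}, up to a constant factor depending on the fixed parameters $\alpha$ and $\vartheta$ of that statement.

\section{Discussion}\label{sec:disc}

The proof of Theorem \ref{thm:main} shows that the fixed domain rate is a local phenomenon: a bounded number of observations around the jump already carries a signal of the optimal order. Two matters are not addressed here.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item We assume throughout that the covariance is known, and we do not revisit the plug-in GLRT or the CUSUM test of \cite{KSN}.
\item The triangular covariance function satisfies Assumption \ref{as:up} but not Assumption \ref{as:low}, because its spectral density has arbitrarily large zeros. Theorem \ref{thm:main} applies to it, while Theorem \ref{thm:low} does not.
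\end{enumerate}

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\begin{proof}
\emph{Step 1: one difference across the jump.}
By the Cauchy--Schwarz inequality for $\Sigma_n^{1/2}v$ and $\Sigma_n^{-1/2}\zeta_t$,
\begin{equation}\label{eq:cs}
J_t\geq\frac{(v^\top\zeta_t)^2}{v^\top\Sigma_nv}\qquad\text{for every }v\neq0 .
\end{equation}
Let $p=\lceil\nu+1/2\rceil$, so that $1\leq p\leq n-1$. Choose a window $\{a,\ldots,a+p\}\subseteq\{1,\ldots,n\}$ containing $t$ and $t+1$, and define $v$ by $v^\top x=\Delta^px(a)$. Since $\Delta\zeta_t$ equals $2$ at $t$ and $0$ elsewhere,
\begin{equation}\label{eq:diff}
|v^\top\zeta_t|=2\binom{p-1}{t-a}\geq2,\qquad\text{while}\qquad
|V(\omega)|=|e^{j\omega/n}-1|^p\leq\Big(\frac{|\omega|}n\wedge2\Big)^p .
\end{equation}
Insert this bound and $\hat K(\omega)\leq C_K|\omega|^{-2\nu-1}$ into \eqref{eq:spec}, and substitute $\omega=nu$:
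\[
v^\top\Sigma_nv\leq\frac{C_K}{\pi n^{2\nu}}\int_0^\infty\frac{(u\wedge2)^{2p}}{u^{2\nu+1}}\,du
=\frac{C_K}{\pi n^{2\nu}}\,4^{p-\nu}\Big(\frac1{2(p-\nu)}+\frac1{2\nu}\Big)
\leq\frac{4C_K}{n^{2\nu}}\Big(1+\frac1\nu\Big).
\]
The last step uses $1/2\leq p-\nu<3/2$ and $8/\pi<4$. Hence $J_t\geq n^{2\nu}/\{C_K(1+1/\nu)\}$. As $13^2\geq160$, condition \eqref{eq:rate} gives
\begin{equation}\label{eq:snr}
b^2J_t\geq160\log(m/\delta)\qquad\text{for all }t\in\Cn .
\end{equation}

\emph{Step 2: \eqref{eq:snr} implies $\varphi_n(T_{GLRT})\leq\delta$.}
Write $R=R_{n,\delta}$. Since $m/\delta\geq2$, we have $1\leq L\leq2\log(m/\delta)$, so $1+2L\leq R\leq5L\leq10\log(m/\delta)$. Each $Z_t$ is normal with variance $1$, and the normal tail bound gives
\[
\PP\big(|Z_t-\E Z_t|\geq\sqrt R\big)\leq e^{-R/2}\leq e^{-1/2}\frac\delta{2m}\leq\frac\delta{3m}.
\]
Under $\mathbb H_0$, every $Z_t$ is centered and $|\Cn|\leq m+1\leq3m/2$. By the union bound, the false alarm probability is at most $\delta/2$. Under $\mathbb H_{1,t}$, \eqref{eq:snr} gives $|\E Z_t|=|b|\sqrt{J_t}/2\geq2\sqrt R$. A miss then forces $|Z_t-\E Z_t|\geq\sqrt R$, which has probability at most $\delta/(3m)\leq\delta/2$.
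\end{proof}

\subsection{Remaining proofs for Section \ref{sec:rate}}

Inequality \eqref{eq:cs} and Step 2 hold for any invertible $\Sigma_n$, so it suffices to verify \eqref{eq:snr}.

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Use \eqref{eq:diff} with $p=n-1$. Here $\hat K/(2\pi\sigma^2)$ is the density of $N(0,\rho^{-2})$. By \eqref{eq:spec} and the inequality of arithmetic and geometric means,
\[
v^\top\Sigma_nv\leq\sigma^2\,\frac{1\cdot3\cdots(2p-1)}{(n\rho)^{2p}}\leq\frac{\sigma^2p^p}{(n\rho)^{2p}}\leq\frac{\sigma^2}{(n\rho^2)^{n-1}}.
\]
Thus $J_t\geq4\sigma^{-2}(n\rho^2)^{n-1}$, and \eqref{eq:snr} follows because $4\cdot7^2\geq160$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inc}]
We use the classical Fej\'er kernel argument. Let $S_t(\theta)=\sum_{k=1}^n\zeta_t(k)e^{jk\theta}$. By Parseval's identity, $\mu_t(d\theta)=|S_t(\theta)|^2d\theta/(2\pi n)$ is a probability measure on $[-\pi,\pi]$. Summing two geometric series gives $|S_t(\theta)|\leq2/|\sin(\theta/2)|\leq2\pi/|\theta|$, so $\mu_t(|\theta|>\varepsilon)\leq4\pi/(n\varepsilon)$. We claim that
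\begin{equation}\label{eq:sandwich}
\Big(\int f\,d\mu_t\Big)^{-1}\leq\frac{J_t}n\leq\int\frac1f\,d\mu_t .
\end{equation}
The first inequality is \eqref{eq:cs} with $v=\zeta_t$. For the second, Parseval's identity and Cauchy--Schwarz with weight $f$ give
\[
(v^\top\zeta_t)^2=\Big|\frac1{2\pi}\int_{-\pi}^\pi V(n\theta)\overline{S_t(\theta)}\,d\theta\Big|^2\leq v^\top\Sigma_nv\cdot n\int\frac1f\,d\mu_t ,
\]
and we take $v=\Sigma_n^{-1}\zeta_t$.

The functions $f$ and $1/f$ are bounded and continuous, with bounds and moduli of continuity controlled by $m_f$, $c$ and $\lambda$. So both sides of \eqref{eq:sandwich} tend to $1/f(0)$, uniformly in $t$, and for $n\geq n_0(m_f,c,\lambda)$,
\begin{equation}\label{eq:Jinc}
\frac n{2f(0)}\leq J_t\leq\frac{2n}{f(0)} .
\end{equation}
Now \eqref{eq:snr} follows because $18^2/2\geq160$.
\end{proof}

\subsection{Proofs for Section \ref{sec:low}}

Let $\PP_0$ and $\PP_t$ be the laws of $\X$ under $\mathbb H_0$ and $\mathbb H_{1,t}$. For any mixture $\bar\PP$ of the $\PP_t$, every test has risk at least $1-\mathrm{TV}(\PP_0,\bar\PP)$. We use the standard inequalities \cite[Section 2.4]{Tsy}
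\[
\mathrm{TV}(\PP_0,\bar\PP)^2\leq1-\Big(\int\sqrt{d\PP_0\,d\bar\PP}\Big)^2,\qquad
\mathrm{TV}(\PP_0,\bar\PP)^2\leq\chi^2:=\int\Big(\frac{d\bar\PP}{d\PP_0}\Big)^2d\PP_0-1 .
\]
For $\bar\PP=\PP_t$, the integral in the first inequality equals $\exp(-b^2J_t/32)$. Since $1-\delta(2-\delta)=(1-\delta)^2$, we obtain
\begin{equation}\label{eq:two}
b^2J_t\leq16\Lambda_\delta\ \text{ for some }t\in\Cn\quad\Longrightarrow\quad\inf_T\varphi_n(T)\geq\delta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Let $N=|\Cn|$ and $\gamma=1\wedge2\nu$, and let $Q=[\zeta_s^\top\Sigma_n^{-1}\zeta_t]_{s,t\in\Cn}$, a positive semidefinite matrix. Apply Lemma \ref{lem:steps} twice. For a coordinate vector $a$ we have $|A|=1$, and the integral in the lemma is $O(n^{2\nu})$. For any unit vector $a$ we have $\int_{-\pi n}^{\pi n}|A|^2=2\pi n$, and the weight is $O(n^{2\nu-\gamma})$ on $[-\pi n,\pi n]$. Hence there is $C_2=C_2(K,\nu)$ such that, with $M=C_2n^{2\nu}$,
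\[
J_t=Q_{tt}\leq M,\qquad\|Q\|\leq Mn^{1-\gamma}.
\]
Set $\bar C_K=\sqrt{\gamma/C_2}$. Part (a) follows from \eqref{eq:two}.

For part (b), let $\bar\PP=N^{-1}\sum_t\PP_t$ and $\beta=b^2M/4\leq(\gamma/4)\log n$. We have $|Q_{st}|\leq M$ and
\[
\sum_{s,t}Q_{st}^2\leq\|Q\|\operatorname{tr}Q\leq NM^2n^{1-\gamma}.
\]
By convexity, $e^{\beta y}-1\leq e^\beta|y|$ for $|y|\leq1$. The Gaussian moment generating function and Cauchy--Schwarz now give
\[
\chi^2=\frac1{N^2}\sum_{s,t}\big(e^{b^2Q_{st}/4}-1\big)
\leq\frac{e^\beta}{N^2}\sum_{s,t}\frac{|Q_{st}|}M
\leq e^\beta\sqrt{\frac{n^{1-\gamma}}N}\leq n^{-\gamma/4}\sqrt{\frac nN}.
\]
This tends to zero because $N\geq n(1-2\alpha)-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lowinc}]
Combine \eqref{eq:two} with the upper bound in \eqref{eq:Jinc}.
\end{proof}

\section{Auxiliary results}\label{app:aux}

In this appendix Assumption \ref{as:low} holds, and $w(\omega)=(1+\omega^2)^{-\nu-1/2}$. The first lemma is an instance of the familiar principle that low frequencies matter little on a bounded interval; see \cite[Chapter III]{IR}. It is immediate if $\hat K/w$ is bounded below on all of $\R$, as in the Mat\'ern case.

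\begin{lem}\label{lem:fill}
There is $c_0>0$ such that $\int|V|^2\hat K\geq c_0\int|V|^2w$ for all $n$ and all $v\in\R^n$.
\end{lem}

\begin{proof}
Choose $c_1,\omega_0>0$ such that $\hat K\geq c_1w$ outside $I=[-\omega_0,\omega_0]$. Let $\phi$ be a smooth even probability density supported in $|r|\leq1/(1+\omega_0)$. Then $\hat\phi$ is real, and $\hat\phi\geq\cos1>1/2$ on $I$. Let $P$ be a Taylor polynomial of $e^{2j\omega}$ with $|P(\omega)-e^{2j\omega}|\leq1/2$ on $I$.

The function $e^{-2j\omega}P(\omega)\hat\phi(\omega)$ is the Fourier transform of a linear combination $\psi$ of $\phi(\cdot-2)$ and its derivatives. This $\psi$ vanishes on $[-1,1]$, so
\[
\int|V|^2\hat\psi=2\pi\sum_{r,s}v_rv_s\,\psi\Big(\frac{r-s}n\Big)=0 .
\]
The real part $q$ of $\hat\psi$ is at least $1/4$ on $I$, and it decays faster than any power. Hence, for a small $\varepsilon>0$, we have $\hat K+\varepsilon q\geq c_1w/2$ outside $I$ and $\hat K+\varepsilon q\geq\varepsilon w/4$ on $I$. The lemma follows from $\int|V|^2\hat K=\int|V|^2(\hat K+\varepsilon q)$.
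\end{proof}

\begin{lem}\label{lem:steps}
For real numbers $(a_t)_{t\in\Cn}$, let $x=\sum_ta_t\zeta_t$ and $A(\omega)=\sum_ta_te^{jt\omega/n}$. Then
\[
x^\top\Sigma_n^{-1}x\leq\frac{4\pi}{c_0}\int_{-\pi n}^{\pi n}|A(\omega)|^2(1+\omega^2)^{\nu-1/2}\,d\omega .
\]
\end{lem}

\begin{proof}
Define $h$ on $\mathbb Z$ by $h(k)=-1$ for $-n<k\leq0$, $h(k)=1$ for $0<k\leq n$, and $h(k)=0$ otherwise. Then $x_k=\sum_ta_th(k-t)$ for $1\leq k\leq n$. Let $H(\omega)=\sum_kh(k)e^{jk\omega/n}$. For $|\omega|\leq\pi n$, the trivial bound and summation of two geometric series give $|H(\omega)|\leq2n\wedge(2\pi n/|\omega|)$. Thus $|H(\omega)|^2\leq8\pi^2n^2/(1+\omega^2)$. By Parseval's identity and Cauchy--Schwarz with weight $w$,
\[
(v^\top x)^2=\Big|\frac1{2\pi n}\int_{-\pi n}^{\pi n}V\,\overline{AH}\,d\omega\Big|^2
\leq2\int_\R|V|^2w\,d\omega\int_{-\pi n}^{\pi n}|A|^2(1+\omega^2)^{\nu-1/2}\,d\omega .
\]
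By Lemma \ref{lem:fill} and \eqref{eq:spec}, $\int|V|^2w\leq(2\pi/c_0)\,v^\top\Sigma_nv$. Taking $v=\Sigma_n^{-1}x$ completes the proof.
\end{proof}

\end{document}
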